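\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\hM}{\hat{\mathcal M}}
\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\hx}{\hat x}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}
\newcommand{\tphi}{\tilde\varphi}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Haff's law for a periodic fluid of any number of hard balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Haff's cooling law for any number of weakly inelastic hard balls on
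a torus of dimension at least two, with no condition on the horizon. We also
rule out inelastic collapse for weakly inelastic and for viscoelastic balls,
except for finitely many diameters. For planar dispersing billiards, including
the two-disk fluid with infinite horizon, we obtain a rate of convergence and
prove the viscoelastic cooling law for all times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Statistical mechanics seeks to obtain the macroscopic laws of a fluid from the
motion of its particles. Hard balls are the standard test case, because their
motion is a billiard in configuration space. Fine statistical properties are
available for planar dispersing billiards \cite{Y,C99,CM}, which describe two
disks. For arbitrarily many balls ergodicity is known, by a long line of work
completed by Sim\'anyi \cite{SC,S09,S13}, but we know of no rate of mixing.

When collisions dissipate energy the fluid cools. Haff \cite{H} predicted that
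for a constant restitution coefficient the temperature decays like $t^{-2}$.
For viscoelastic particles the prediction is $t^{-5/3}$ \cite{SP,BP}. For the
homogeneous inelastic Boltzmann equation these laws were proved by Mischler
and Mouhot \cite{MM} and by Alonso and Lods \cite{AL}. Deriving that equation
from particles is an open problem; see \cite{DN} for its linear version.

The closest earlier work is that of Grigo \cite{G}, who derived Haff's law
directly from the dynamics of two disks, and more generally for planar
dispersing billiards with finite horizon and no cusps. For dissipation of size
$\epsilon\to0$ his theorem covers $O(1/\epsilon)$ collisions and states no
rate. He left two extensions open: infinite horizon, and many particles.

Many particles bring a further difficulty. Infinitely many collisions may
occur in finite time. Because of this inelastic collapse, even the existence
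of the dynamics for almost all initial data is listed as an open problem in
\cite{DV1}; see also the recent account in \cite{CD}. On the line, collapse is
excluded for weak dissipation \cite{BC}, and for three balls whose slow
collisions are almost elastic \cite{GS}. In higher dimensions global existence
is known for a different model, in which each inelastic collision removes a
fixed amount of energy \cite{DV2}.

In this paper we treat $N$ balls on the torus $\R^d/\Z^d$. In the center of
mass frame they form a billiard in a domain $Q$ of dimension $D=d(N-1)$. If
$c$ is the speed of the billiard particle, the temperature is $T=c^2/D$. A
collision with normal velocity $w$ has restitution coefficient $1-\eta(w)$.
Our main result provides both extensions asked for in \cite{G}. Its precise
form is Theorem~\ref{thm_avg}.

\begin{theorem}[Haff's law]\label{thm_main}
Let $N,d\ge2$, and let the diameter of the balls be such that the interior of
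$Q$ is connected. More generally, let $Q$ be any $D$-dimensional table whose
elastic billiard is ergodic. Suppose that $\eta/\epsilon\to q$ as
$\epsilon\to0$, in the sense of Assumption~\ref{ass_eta}. For every absolutely
continuous initial distribution, $c(t/\epsilon)$ converges in probability,
uniformly on bounded time intervals, to the solution of
\[
 \frac{d\bar c}{dt}
 =-\frac{|\partial Q|\,|\Sph^{D-2}|}{|Q|\,|\Sph^{D-1}|}\;\bar c^{\,2}
 \int_0^{\pi/2}q(\bar c\cos\varphi)\cos^3\varphi\,\sin^{D-2}\varphi\,d\varphi,
 \qquad \bar c(0)=c(0).
\]
\end{theorem}

For $D=2$ this is the equation of \cite{G}. The second result, proved as
Theorem~\ref{thm_collapse}, shows that the dynamics exists for all times.

\begin{theorem}[No collapse]\label{thm_main2}
Consider $N$ balls in $\R^d$, or on the torus with a diameter outside a finite
set. There is $\eta_*>0$ such that, if $\limsup_{w\to0}\eta(w)<\eta_*$, then
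no trajectory has infinitely many collisions in finite time, and almost every
trajectory exists for all $t\ge0$. In $\R^d$ one can take
$\eta_*=\frac12(8N)^{-3N^2/2}$.
\end{theorem}

For viscoelastic balls $\eta(w)\to0$ as $w\to0$, so this requires no smallness
of the dissipation. The third result goes beyond the time scale $1/\epsilon$.
Its precise form is Theorem~\ref{thm_long}.

\begin{theorem}[Long times]\label{thm_main3}
Let $Q$ be a planar dispersing table that has either finite horizon and no
cusps, or smooth boundary and any horizon. Let $\eta(w)=\epsilon w^p$ with
$p\ge0$. There are an explicit $\kappa>0$ and some $b>0$ such that, for small
$\epsilon$ and all initial states with $\frac12<c(0)\le1$ outside a set of
measure at most $\epsilon^b$,
\[
 \Big|\frac{c(t)}{\bar c_\epsilon(t)}-1\Big|
 \le\big(\epsilon\,\bar c_\epsilon(t)^p\big)^b,
 \qquad
 \bar c_\epsilon(t)=\big(c(0)^{-1-p}+\kappa\epsilon t\big)^{-\frac1{1+p}} .
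\]
This holds for all $t\ge0$ if $p>0$, and for $t\le\exp(\epsilon^{-b})$ if
$p=0$.
\end{theorem}

With $p=\frac15$ this gives the law $t^{-5/3}$ as $t\to\infty$ at fixed
$\epsilon$, with its exact prefactor. The proof also applies to $N$ balls, but
there it needs a polynomial rate in the ergodic theorem, which we do not
prove. In one respect \cite{G} remains more general than our results: it
allows certain singular initial distributions, namely standard families at a
fixed speed.

The system is a fully coupled fast-slow system with singularities, which
\cite{G} handles by hyperbolicity. We use instead that $O(1/\epsilon)$
collisions distort the phase volume by a bounded factor. This is the principle
of the averaging theorems of Anosov \cite{A} and Kasuga \cite{K}, which Wright
\cite{W} extended to billiards in the piston problem.
Theorem~\ref{thm_main2} rests on an inelastic version of the collision bound
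of Burago, Ferleger and Kononenko \cite{BFK}. For Theorem~\ref{thm_main3} we
show that the distortion of a suitably weighted volume stays bounded forever
along most orbits.

\section{Description of the model}\label{sect_model}

A table is a compact subset $Q$ of a flat torus of dimension $D\ge2$ which is
the closure of its interior. Its boundary is a nonempty finite union of
compact pieces of $C^3$ hypersurfaces, called faces, that meet only along
their edges, in a set of zero area. Bounded domains in $\R^D$ are included by
taking a large torus. Let $\n$ be the unit normal pointing into $Q$, and put
\[
 \M=\{x=(z,u)\in\partial Q\times\Sph^{D-1}:\ \cos\varphi:=u\cdot\n(z)>0\}.
\]
The elastic billiard map $\F$ is a bijection of $\M$ modulo null sets. It
preserves the probability measure $\nu$ proportional to
$\cos\varphi\,dz\,du$. The free path $\tau$ has the mean \cite{C97}
\[
 \bar\tau=\int\tau\,d\nu
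 =\frac{(D-1)\,|Q|\,|\Sph^{D-1}|}{|\partial Q|\,|\Sph^{D-2}|}.
\]
Under $\nu$ both $\varphi$ and $\tphi=\varphi\circ\F$ have the density
$(D-1)\cos\varphi\sin^{D-2}\varphi$ on $[0,\frac\pi2]$. Hence
\begin{equation}\label{eq_moments}
 I_s:=\int\cos^s\tphi\,d\nu
 =\frac{\Gamma(\frac{D+1}2)\Gamma(\frac s2+1)}{\Gamma(\frac{D+1+s}2)},
 \qquad (D+1+s)\,I_{s+2}=(2+s)\,I_s .
\end{equation}

We use the same collision rule as \cite{G}, namely
\begin{equation}\label{eq_rule}
 v_+=v_-+(2-\eta(w))\,w\,\n,\qquad w=-\n\cdot v_->0 .
\end{equation}
Throughout, $\eta$ is $C^1$ on $(0,\infty)$, with $0\le\eta<1$ and
$\eta+w\eta'<1$. Thus the outgoing normal velocity $(1-\eta(w))w$ has positive
derivative in $w$. A trajectory is not continued through a tangency or through
a point lying on two faces.

Write $v=cu$ and $\hx=(x,c)\in\hM=\M\times(0,\infty)$. The map from one
collision to the next is
\[
 \hF=\hat P\circ\hF_0,\qquad \hF_0(x,c)=(\F x,c),
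\]
where $\hat P$ fixes $z$ and replaces $v$ by $v-\eta(v\cdot\n)(v\cdot\n)\n$.
It is injective wherever it is defined. Its orbits are denoted by
$\hx_k=(x_k,c_k)$. With $\tphi_k=\tphi(x_k)$ we have
\begin{equation}\label{eq_speed}
 c_{k+1}^2=c_k^2\,\big[1-\eta(2-\eta)\cos^2\tphi_k\big],
 \qquad \eta=\eta(c_k\cos\tphi_k).
\end{equation}
The collision times are $t_0=0$ and $t_{k+1}=t_k+\tau(x_k)/c_k$. We put
$t_\infty=\lim t_k$, and $c(t)=c_k$ for $t_k\le t<t_{k+1}$.

\begin{lemma}[Jacobian]\label{lem_jac}
With respect to $\mu_s=\nu\times c^{-1-s}dc$ the map $\hF$ has the Jacobian
\[
 J_s(\hx_0)=(1-\eta(w))\,(1-\eta(w)-w\eta'(w))\,(c_0/c_1)^{D+1+s},
 \qquad w=c_0\cos\tphi_0 .
\]
\end{lemma}
\begin{proof}
The map $\hF_0$ preserves every $\mu_s$. The measure $\mu_{-D-1}$ is
proportional to $w\,dw\,dv'\,dz$, where $w$ and $v'$ are the normal and
tangential parts of $v$. The map $\hat P$ only replaces $w$ by
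$(1-\eta(w))w$. This proves the case $s=-D-1$, and
$\mu_s=c^{-(D+1+s)}\mu_{-D-1}$ gives the rest.
\end{proof}

Since $J_s>0$, preimages of null sets are null. So almost every orbit is
defined for all $k\ge0$.

\begin{remark}
If $\eta$ is constant, then $x_0\mapsto x_1$ is a bijection of $\M$ modulo
null sets with Jacobian $J_0$. Integrating the Jacobian of its $n$-th iterate
gives
\[
 \int(c_0/c_n)^{D+1}\,d\nu(x_0)=(1-\eta)^{-2n}.
\]
This exact cooling law, in the spirit of Jarzynski's equality \cite{J}, holds
for every table, every $n$ and every $\eta<1$.
\end{remark}

Consider now $N$ balls of unit mass and diameter $\sigma<1$ on $\R^d/\Z^d$,
with total momentum zero. Modulo common translations their positions lie in
$E/\Lambda$, where $E=\{z\in(\R^d)^N:\sum z_i=0\}$ and $\Lambda$ is the
orthogonal projection of $\Z^{dN}$ to $E$. The lift of the hard-ball table $Q$
is the closure of the complement of the convex cylinders
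\[
 B_{ijk}=\{z\in E:\ |z_i-z_j-k|\le\sigma\},\qquad i<j,\quad k\in\Z^d,
\]
which we call walls. With $\omega=(z_i-z_j-k)/\sigma$, the normal $\n$ has the
entries $\omega/\sqrt2$ and $-\omega/\sqrt2$ in the places $i$ and $j$, and
zeros elsewhere. Hence \eqref{eq_rule} is the usual momentum preserving
collision of the two balls, whose normal relative velocity is $\sqrt2\,w$. For
balls in $\R^d$ we keep only $k=0$ and take no quotient.

We use the following theorem of Sim\'anyi \cite{S09,S13}: \emph{for all
$N,d\ge2$, if the interior of the hard-ball table $Q$ is connected, then the
elastic billiard flow in $Q$ is ergodic.} Equivalently, $\F$ is ergodic.

\section{Collision bounds}

The next lemma extends the local bound of \cite{BFK} to inelastic collisions.
The induction on the number of walls and the use of an extremal block come
from that paper. In place of its comparison of geodesics we use the vector
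$z-tv$, whose monotonicity properties are familiar from work on elastic balls
\cite{I}.

\begin{lemma}[Local collision bound]\label{lem_count}
Let $B_1,\dots,B_m\subset\R^D$ be closed convex sets, $\e$ a unit vector,
$0<\delta\le1$ and $K=(14/\delta^2)^m$. Let $z(t)$ be a continuous piecewise
linear path whose velocity $v(t)$ jumps at the times $t_1<\dots<t_n$. Suppose
that for each $k$ there are a label $i_k$ and a unit vector $\n_k$ with
\begin{gather*}
 z(t_k)\in B_{i_k},\qquad (z(t_k)-y)\cdot\n_k\ge0\ \text{ for all }y\in B_{i_k},
 \qquad \e\cdot\n_k\ge\delta,\\
 v(t_k+)=v(t_k-)+(1+r_k)w_k\n_k,\qquad w_k=-v(t_k-)\cdot\n_k>0,
\end{gather*}
where $1-\frac1{2K}\le r_k\le1$. Then $n<K$.
\end{lemma}
\begin{proof}
Put $\lambda_k=(1+r_k)w_k$, $M=\lfloor5/\delta^2\rfloor+2$ and $K_l=(2M)^l$,
so that $K_m\le K$. We show by induction on $l\le m$ that a string of
consecutive collisions with at most $l$ labels has fewer than $K_l$ terms.
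After the $k$-th collision the path moves away from a half-space containing
$B_{i_k}$. Hence $i_{k+1}\ne i_k$, which settles $l=1$.

Let $l\ge2$ and suppose that a string of $K_l$ collisions has at most $l$
labels. Discard all other collisions. Cut the string into $M$ blocks, each made
of two halves of $K_{l-1}$ collisions. By induction every half contains all
the labels. For a block with first and last collision times $a$ and $b$ define
its width as
\[
 \sum_{a\le t_k\le b}\lambda_k\min(t_k-a,\,b-t_k)>0 .
\]
Choose a block of least width $W$, and a time $s$ strictly between its halves.

Each label $i$ of the string occurs in this block at two times $a'<s<b'$. By
convexity
\[
 y_i=\frac{(b'-s)z(a')+(s-a')z(b')}{b'-a'}\in B_i .
\]
Since $z''=\sum\lambda_k\n_k\delta_{t_k}$,
\[
 y_i-z(s)=\sum_{a'<t_k<b'}
 \frac{(\min(s,t_k)-a')\,(b'-\max(s,t_k))}{b'-a'}\;\lambda_k\n_k .
\]
The fraction is at most $\min(t_k-a',b'-t_k)$, so $|y_i-z(s)|\le W$. Put
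$z_*=z(s)-W\e/\delta$. For every collision of the string we get
\[
 h_k:=(z(t_k)-z_*)\cdot\n_k\ge(z(t_k)-y_{i_k})\cdot\n_k-W+W\ge0 .
\]

The vector $Y(t)=z(t)-(t-s)v(t)-z_*$ is constant between collisions, and
$|Y(s)|=W/\delta$. At time $t_k$ only its component along $\n_k$ changes,
\[
 \text{from}\quad h_k+(t_k-s)w_k\quad\text{to}\quad h_k-(t_k-s)r_kw_k .
\]
As $h_k\ge0$, we have $|Y(t_k+)|\le|Y(t_k-)|$ if $t_k>s$, and
$|Y(t_k-)|\le|Y(t_k+)|/r_k$ if $t_k<s$. The product of the $r_k$ over the
string is at least $\frac12$. So the values $Y_-$ and $Y_+$ before and after
the string satisfy $|Y_-|\le2W/\delta$ and $|Y_+|\le W/\delta$. Adding the
jumps of $Y$ gives
\[
 2Y(s)-Y_--Y_+=\sum_k|t_k-s|\,\lambda_k\n_k .
\]
Take the scalar product with $\e$. The left side is at most $5W/\delta$. On
the right all terms are nonnegative, and each of the other $M-1$ blocks
contributes at least $\delta$ times its width. Hence $M-1\le5/\delta^2$, a
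contradiction.
\end{proof}

Call $\sigma$ regular if there is no point of $Q$ at which the normals of the
walls through that point have $0$ in their convex hull. This is the absence of
balanced configurations in the sense of \cite{BBK}.

\begin{lemma}\label{lem_regular}
For given $N$ and $d$, all but finitely many $\sigma\in(0,1)$ are regular.
\end{lemma}
\begin{proof}
By periodicity we may keep $z$ in a bounded set, so that only finitely many of
the convex functions $g_\alpha(z)=|z_i-z_j-k|$ matter. Suppose that
$g_\alpha(z)=\sigma$ for all $\alpha$ in a set $\mathcal A$, and that a convex
combination of their gradients vanishes at $z$. Then $z$ minimizes
$\max_{\alpha\in\mathcal A}g_\alpha$ on $E$. Thus $\mathcal A$ determines
$\sigma$.
\end{proof}

\begin{theorem}[No collapse]\label{thm_collapse}
Consider $N$ balls in $\R^d$, or on the torus with regular $\sigma$. There are
$\ell>0$ and $K\ge1$, independent of $\eta$, with the following properties.
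\begin{enumerate}[(a)]
\item A piece of trajectory of length at most $\ell$, all of whose collisions
have $\eta\le\frac1{2K}$, contains fewer than $K$ collisions.
\item If $\limsup_{w\to0}\eta(w)<\frac1{2K}$, then no trajectory has
infinitely many collisions in finite time, and almost every trajectory exists
for all $t\ge0$.
\end{enumerate}
In $\R^d$, and on the torus if $\sigma<\frac1{2N}$, one can take
$\ell=\sigma/4$ and $K=(8N)^{3N^2/2}$.
\end{theorem}
\begin{proof}
For regular $\sigma$, each point of $Q$ has a direction making an acute angle
with all normals at that point. By continuity and compactness there are
$\ell,\delta,m$ as follows. Every ball of radius $\ell$ centered in the lift
of $Q$ meets at most $m$ walls, and there is a unit vector $\e$ with
$\e\cdot\n\ge\delta$ for all their normals in that ball. Now
Lemma~\ref{lem_count} gives (a).

For the explicit constants let $z^0$ be the starting point of the piece. Join
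two centers if their distance in $z^0$ is at most $2\sigma$. On the torus do
this in the periodic lift; as $2N\sigma<1$, no cluster contains two copies of
one ball. Let $X_i$ be the position of ball $i$ relative to a chosen ball of
its cluster. Then $|X|\le2\sigma N^{3/2}$. If $i$ and $j$ collide at a
configuration within $\sigma/4$ of $z^0$, they were joined, and
\[
 X\cdot\n=(X_i-X_j)\cdot\omega/\sqrt2
 \ge(\sigma-\sqrt2\,\sigma/4)/\sqrt2\ge\sigma/3 .
\]
Take $\e$ along the projection of $X$ to $E$. Then Lemma~\ref{lem_count}
applies with $\delta=1/(6N^{3/2})$ and $m\le N^2/2$, and
$14/\delta^2\le(8N)^3$.

To prove (b), suppose that collisions accumulate at a finite time. The speed
is bounded, so a final piece of the trajectory has length at most $\ell$. On
it the bounded quantity $\e\cdot v$ increases by at least $\delta w_k$ at the
$k$-th collision. Hence $w_k\to0$, and (a) applies to a shorter final piece.
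This is a contradiction. The remaining obstructions to global existence are
tangential and multiple collisions. They affect only a null set by
Lemma~\ref{lem_jac}, whose proof is local and applies in $\R^d$ as well.
\end{proof}

The collision bound already gives the order of the cooling law, on one side in
general and on both sides for a finite horizon.

\begin{corollary}\label{cor_order}
Let $Q$ be a hard-ball table with regular $\sigma$, and let $p\ge0$. There is
$C$ such that, if $\epsilon\le\frac1{4K}$ and
$\frac12\epsilon w^p\le\eta(w)\le2\epsilon w^p$ for $w\le1$, then every global
trajectory with $c_0\le1$ satisfies
\[
 c(t)^{-1-p}\le C\,(c_0^{-1-p}+\epsilon t)\qquad\text{for all }t\ge0 .
\]
If the lift of $Q$ contains no straight line, the reverse inequality holds
with $1/C$ in place of $C$.
\end{corollary}
\begin{proof}
Cut the trajectory into pieces of a fixed length $L\ge1$. Each has $O(L)$
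collisions. So on each piece $c$ changes by a bounded factor, the duration is
comparable to $1/c$, and by \eqref{eq_speed} the increase of $c^{-1-p}$ is
$O(\epsilon/c)$. Summing gives the first claim.

If there is no line, we can choose $L$ so that every piece has a collision
with $\cos\tphi\ge L^{-3}$. Otherwise there would be arbitrarily long pieces
with total turning $O(L^{-2})$, and lattice translates of these would
accumulate on a line. For such $L$ the increase of $c^{-1-p}$ on each piece is
also at least a constant times $\epsilon/c$.
\end{proof}

\section{Averaged dynamics}

In this section $Q$ is any table for which $\F$ is ergodic.

\begin{assumption}\label{ass_eta}
The functions $\eta=\eta^{(\epsilon)}$ satisfy $\eta+|w\eta'|\le C\epsilon$ on
$(0,\infty)$, and $\eta^{(\epsilon)}(w)/\epsilon\to q(w)$ as $\epsilon\to0$
for every $w>0$.
\end{assumption}

Values of $w$ above the initial speed never occur, so profiles such as $w^p$
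can be cut off at large $w$. The functions $\eta/\epsilon$ are uniformly
bounded and uniformly Lipschitz in $\log w$. Hence they converge locally
uniformly, and
\[
 H(c)=\int q(c\cos\tphi)\cos^2\tphi\,d\nu
\]
is bounded and locally Lipschitz on $(0,\infty)$. The equation in
Theorem~\ref{thm_main} is
\begin{equation}\label{eq_ode}
 \frac d{dt}\,\frac1{\bar c}=\frac{H(\bar c)}{\bar\tau},\qquad \bar c(0)=c_0 .
\end{equation}

Suppose for the moment that the law of $\hx_0$ has a bounded density with
respect to $\mu_0$, and that $c_0$ ranges over a compact subinterval of
$(0,\infty)$ with right endpoint $c_+$. Fix $S>0$. Since
$(1-C\epsilon)c_k\le c_{k+1}\le c_k$, there is $c_->0$ with $c_k\in[c_-,c_+]$
for all $k\le S/\epsilon$ and all small $\epsilon$. The following argument by
approximate coboundaries goes back to \cite{K}. The factorization
$\hF=\hat P\circ\hF_0$ lets us use it with no regularity of $\F$.

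\begin{lemma}\label{lem_avg}
Let $f\in L^1(\M\times[c_-,c_+],\mu_0)$ satisfy $\int f(x,c)\,d\nu(x)=0$ for
almost every $c$. Then
\[
 \lim_{\epsilon\to0}\ \mathbb E\max_{n\le S/\epsilon}
 \Big|\epsilon\sum_{k<n}f(\hx_k)\Big|=0 .
\]
\end{lemma}
\begin{proof}
The map $\hF$ is injective and $J_0\ge(1-C\epsilon)^2$. So the laws of $\hx_k$
for $k\le S/\epsilon$ have densities bounded by one constant $C_1$. Hence, for
any integrable $f$, the expectation is at most $C_1S\|f\|_1$. It therefore
suffices to approximate $f$ in $L^1$ by functions for which the claim holds.

By ergodicity and dominated convergence in $c$, the averages
$f_L=\frac1L\sum_{k<L}f\circ\hF_0^k$ tend to $0$ in $L^1$. Moreover
\[
 f-f_L=g-g\circ\hF_0,\qquad
 g=\sum_{k<L}\Big(1-\frac{k+1}L\Big)f\circ\hF_0^k .
\]
Bounded Lipschitz functions of $(z,v)$ are dense in $L^1$, and $\hF_0$
preserves $\mu_0$. So we may assume that $f=g-g\circ\hF_0$ with $g$ bounded
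and Lipschitz. Since $\hat P$ moves $v$ by $O(\epsilon)$,
\[
 f(\hx_k)=g(\hx_k)-g(\hx_{k+1})+O(\epsilon).
\]
The sum telescopes, and the maximum is $O(\epsilon)$.
\end{proof}

\begin{theorem}[Averaged dynamics]\label{thm_avg}
Let $\F$ be ergodic and let Assumption~\ref{ass_eta} hold. Let the initial
state have a fixed absolutely continuous law on $\hM$ or on $Q\times\R^D$.
Then, as $\epsilon\to0$, we have $\epsilon t_\infty\to\infty$ and
\[
 \sup_{0\le t\le\bar T}|c(t/\epsilon)-\bar c(t)|\to0
\]
in probability for every $\bar T<\infty$, where $\bar c$ solves
\eqref{eq_ode}. If $q>0$, the supremum may be taken over all
$0\le t<\epsilon t_\infty$.
\end{theorem}
\begin{proof}
A trajectory starting inside $Q$ can be extended backwards to the boundary.
This gives an absolutely continuous law on $\hM$ and a time shift independent
of $\epsilon$, which does not affect the claim. By approximation in total
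variation we may assume that this law is as in Lemma~\ref{lem_avg}. Choose $S$
with $S\bar\tau/c_+>\bar T$. Below, $o_P(1)$ denotes terms that tend to $0$ in
probability, uniformly in $n\le S/\epsilon$ or in $t\le\bar T$.

Lemma~\ref{lem_avg} for $f=\tau-\bar\tau$ gives
$\epsilon\sum_{k<n}\tau(x_k)=\epsilon n\bar\tau+o_P(1)$. Hence
$\epsilon t_{\lfloor S/\epsilon\rfloor}>\bar T$ with probability tending to
one, which proves the first claim. Taking differences gives
$\epsilon(t_n-t_{n-1})=o_P(1)$. By \eqref{eq_speed}, uniformly for
$c_k\in[c_-,c_+]$,
\[
 \frac1{c_{k+1}}-\frac1{c_k}
 =\frac\epsilon{c_k}\,q(c_k\cos\tphi_k)\cos^2\tphi_k+o(\epsilon).
\]
Here the factor $\cos^2\tphi_k$ takes care of small $w$. Now apply
Lemma~\ref{lem_avg} to
\[
 f(x,c)=\frac1c\Big[q(c\cos\tphi)\cos^2\tphi
 -\frac{H(c)}{\bar\tau}\,\tau(x)\Big].
\]
We obtain
$1/c_n-1/c_0=\bar\tau^{-1}\sum_{k<n}H(c_k)\,\epsilon(t_{k+1}-t_k)+o_P(1)$, and
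therefore
\[
 \frac1{c(t/\epsilon)}
 =\frac1{c_0}+\frac1{\bar\tau}\int_0^tH(c(s/\epsilon))\,ds+o_P(1).
\]
Gronwall's inequality gives the convergence on $[0,\bar T]$. If $q>0$, then
$H>0$ and $\bar c(t)\to0$. Both $c$ and $\bar c$ are nonincreasing, so the
last claim follows by taking $\bar T$ large.
\end{proof}

With Sim\'anyi's theorem this proves Theorem~\ref{thm_main}. For balls of
regular diameter and small $\epsilon$, Theorem~\ref{thm_collapse} gives
$t_\infty=\infty$ almost surely. If $q>0$ the convergence is then uniform on
$[0,\infty)$. For constant $\eta$, the ratio $c(t)/c_0$ as a function of
$c_0t$ depends only on $x_0$. In that case only the law of $x_0$ needs to be
absolutely continuous, and the initial energy may be fixed.

\section{Approximation by elastic orbits}\label{sect_shadow}

From now on $Q$ is either a hard-ball table or a planar dispersing table. The
latter means that the faces are arcs, convex towards the interior of $Q$, with
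curvature bounded away from zero \cite{CM}. We also assume that
\begin{equation}\label{eq_power}
 \eta(w)=\psi(\epsilon w^p)\quad\text{for }w\le2,
 \qquad p\ge0,\quad \psi\in C^2,\quad \psi(0)=0,\quad\psi'(0)=1 .
\end{equation}
Constants may depend on $Q$, $p$ and $\psi$. Distances in $\M$ are those of
the product of the torus and the sphere, and $\|\cdot\|_{\Lip}$ includes the
supremum norm. We start with polynomial bounds of the usual Katok--Strelcyn
type \cite{KS}.

\begin{lemma}[Regular points]\label{lem_KS}
There is $A\ge1$ such that for all large $R$ there is a set $\M_R$ with
$\nu(\M_R)\ge1-1/R$ and the following property. The ball of radius $R^{-A}$
about any point of $\M_R$ lies over a single face. On this ball $\F$ and
$\tau$ are $C^2$. Their first two derivatives, as well as $\tau$, $1/\tau$,
$1/\cos\varphi$ and $1/\cos\tphi$, are bounded there by $R^A$.
\end{lemma}
\begin{proof}
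We work in the lift, with footpoints in a bounded fundamental domain. First
discard the set $\{\tau>R^2\}$, which has measure $O(R^{-2})$.

Call an oriented line singular if, within distance $3R^2$ of the origin, it is
tangent to a face or meets an intersection of two faces. These intersections
are locally finite in the plane, and semialgebraic of dimension at most $D-2$
for balls. So in each period cell the pairs of a point and a direction that
produce singular lines are covered by $O(s^{3-2D})$ balls of radius $s$. The
space of lines has dimension $2D-2$. Hence the $s$-neighborhood of the
singular lines has measure $O(R^Cs)$. The map sending $x$ to its line is
Lipschitz. It sends $\nu$ to a measure of bounded density, because
$\cos\varphi\,dz\,du$ is the invariant measure on lines and a line crosses a
face a bounded number of times. Discard those $x$ whose line is in this
neighborhood.

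Next discard the points with $\cos\varphi<s$ or $\cos\tphi<s$, and those whose
footpoint is within $s$ of a second face. Their measure is at most a positive
power of $s$. For the last set this holds because two dispersing arcs have at
most quadratic contact, and because the polynomial defining one cylinder does
not vanish identically on another. A ray cannot return to its own face within
a fixed short distance, so the remaining points have $\tau\ge s$.

Take for $s$ a large negative power of $R$, and let $\M_R$ be what is left.
Away from singularities the implicit function theorem bounds two derivatives
of $\F$ and $\tau$ by a power of $(2+\tau)/\cos\tphi$. By continuity along
paths, the bounds $s/2\le\tau\le2R^2$ and $\cos\varphi,\cos\tphi\ge s/2$
therefore persist on a ball whose radius is a fixed power of $s$.
\end{proof}

\begin{lemma}[Lipschitz approximation]\label{lem_lip}
There is $\alpha>0$ such that, if $f$ is one of $\tau$, $\cos^p\tphi$ and
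$\cos^{p+2}\tphi$, then for every large $B$ there is $g$ with
$\|g\|_{\Lip}\le B$ and $\|f-g\|_{L^1(\nu)}\le B^{-\alpha}$.
\end{lemma}
\begin{proof}
We first recall the Fourier argument of \cite{BGW} for
\begin{equation}\label{eq_tail}
 \int(\tau-R)_+\,d\nu=O(1/R).
\end{equation}
The integral is proportional to the volume of the states
$(z,u)\in Q\times\Sph^{D-1}$ that fly freely over the distance $R$. Let $\chi$
be a smooth function on the torus with mean one and support outside $Q$. On
these states $R^{-1}\int_0^R\chi(z+su)\,ds$ vanishes. The variance of this
average over all $(z,u)$ is at most
$C\sum_{k\ne0}|\hat\chi_k|^2\int\min(1,|Rk\cdot u|^{-2})\,du=O(1/R)$. So
Chebyshev's inequality gives \eqref{eq_tail}.

By Lemma~\ref{lem_KS}, the restriction of $\min(f,\sqrt R)$ to $\M_R$ has a
Lipschitz constant bounded by a power of $R$. Extend it to $\M$ with the same
constant and with values in $[0,\sqrt R]$. By \eqref{eq_tail} the extension is
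within $O(R^{-1/2})$ of $f$ in $L^1$. Take for $R$ a small power of $B$.
\end{proof}

We now shadow elastic orbits by inelastic ones. Solving for a whole orbit at
once is a classical device in hyperbolic dynamics. Here convexity of the walls
replaces hyperbolicity, at a cost polynomial in the length of the orbit.

\begin{lemma}[Shadowing]\label{lem_shadow}
There is $A'$ such that the following holds whenever $L$ is a large integer,
$c\le1$ and $\epsilon c^p\le L^{-A'}$. There are a set $G\subset\M$ with
$\nu(G)\ge1-2/L$ and an injective map $\Theta:G\to\M$ whose Jacobian with
respect to $\nu$ is $1+O(1/L)$. For $x\in G$ the $\hF$-orbit of
$(\Theta x,c)$ satisfies $\operatorname{dist}(x_k,\F^kx)\le1/L$ for
$0\le k\le L$.
\end{lemma}
\begin{proof}
Rescaling the velocity replaces $\epsilon$ by $\epsilon c^p$, so we may assume
$c=1$. Let $R=L^2$ and $G=\bigcap_{k=0}^L\F^{-k}\M_R$, and fix $x\in G$. Near
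each $\F^kx$ use a chart from a fixed finite atlas, made of products of a chart
of a face and a chart of the sphere. Let $\pi$ denote the footpoint. For
sequences $X=(X_0,\dots,X_L)$ in $\hM$ near $X^*=((\F^kx,1))_k$ put
\[
 \Phi_\epsilon(X)=\big((X_{k+1}-\hF X_k)_{k<L},\ c(X_0),\ \pi X_0,\ \pi X_L\big),
\]
and define $\Phi_0$ in the same way with $\hF_0$. Domain and range both have
dimension $(2D-1)(L+1)$. We give them the maximum norm.

\emph{The linear problem.} We claim that $\mathcal D=\mathrm D\Phi_0(X^*)$ has
an inverse bounded by a power of $L$. The speed decouples and costs a factor
$L+1$. For the other variables write $\F^kx=(z_k,u_k)$. Let $\xi_k$ be the
projection of $\delta z_k$ to $u_k^\perp$, and let $\zeta_k=\delta u_k$. This
change of coordinates costs a factor $O(1/\cos\varphi)$. Identify the spaces
$u_k^\perp$ by means of the reflections. By the standard formula for
$\mathrm D\F$ \cite{SC,C97}, the equations to be solved are
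\[
 \xi_{k+1}=\xi_k+\tau_k\zeta_k+a_k,\qquad
 \zeta_{k+1}=\zeta_k+\mathcal K_{k+1}\xi_{k+1}+b_k\qquad(0\le k<L),
\]
with $a_k,b_k,\xi_0,\xi_L$ given. The symmetric operators $\mathcal K_k$ are
nonnegative by convexity. With $B=R^A$ we have $\|\mathcal K_k\|=O(B)$ and
$B^{-1}\le\tau_k\le B$.

At a polynomial cost we absorb $\xi_0$ and $\xi_L$ into the inhomogeneous
terms and normalize. So let $\xi_0=\xi_L=0$ and $|a_k|,|b_k|\le1$. Then
\[
 \xi_{k+1}\cdot\zeta_{k+1}-\xi_k\cdot\zeta_k
 \ge\tau_k|\zeta_k|^2+a_k\cdot\zeta_k+b_k\cdot\xi_{k+1},
\]
and the left sides add up to zero. With $Z=\max_{k<L}|\zeta_k|$ we have
$|\xi_k|\le L(BZ+1)$. Hence $Z^2/B\le LZ+L^2(BZ+1)$, so $Z\le3L^2B^2$. The
last equation then bounds $\zeta_L$. As the system is square, the claim
follows.

\emph{The nonlinear problem.} For speeds near $1$ the map $\hat P$ is
$O(\epsilon)$-close to the identity in $C^1$. So by Lemma~\ref{lem_KS} there
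is $A_1\ge2A$ such that, within distance $L^{-A_1}$ of $X^*$,
\[
 \|\mathcal D^{-1}\|\le L^{A_1},\qquad \|\mathrm D^2\Phi_0\|\le L^{A_1},\qquad
 \|\Phi_\epsilon-\Phi_0\|_{C^1}\le\epsilon L^{A_1}.
\]
Let $A'=4A_1+4$, and let $V$ be the closed ball of radius $\rho=L^{-2A_1-3}$
about $X^*$. On $V$ both $\Phi=\Phi_0$ and $\Phi=\Phi_\epsilon$ satisfy
\begin{equation}\label{eq_nearid}
 \|\mathcal D^{-1}\mathrm D\Phi-\mathrm{Id}\|\le2L^{-3},
\end{equation}
and hence are injective. The map
$X\mapsto X-\mathcal D^{-1}(\Phi_\epsilon(X)-\Phi_0(X^*))$ is a contraction of
$V$ that moves $X^*$ by at most $\rho/L$. Its fixed point $X$ is within
$2\rho/L$ of $X^*$. It is an orbit of $\hF$ with initial speed $1$ and with
the same first and last footpoints as $X^*$. Define $\Theta$ by
$X_0=(\Theta x,1)$.

If $\Theta x'=\Theta x$, then the elastic orbit of $x'$ is within $O(\rho/L)$
of $X^*$. It lies in $V$ and has the same image under $\Phi_0$, so $x'=x$.

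\emph{The Jacobian.} Let $\mathcal E_\epsilon(x_0)=(\pi x_0,\pi x_L)$ along
inelastic orbits with initial speed $1$, and let $\mathcal E_0$ be the elastic
analogue. The change of variables $X\mapsto(X_0,(X_{k+1}-\hF X_k)_{k<L})$ has
determinant one. Hence
$|\det\mathrm D\mathcal E_\epsilon|=|\det\mathrm D\Phi_\epsilon|$ along
orbits, and likewise for $\mathcal E_0$. By uniqueness in $V$, the map
$\Theta$ agrees on $G$ near $x$ with the local diffeomorphism
$\mathcal E_\epsilon^{-1}\circ\mathcal E_0$. By \eqref{eq_nearid} its Jacobian
in the charts is
\[
 |\det\mathcal D|\,/\,|\det\mathrm D\Phi_\epsilon(X)|
 =(1+O(L^{-3}))^{(2D-1)(L+1)}=1+O(L^{-2}).
\]
Finally, the densities of $\nu$ at $x$ and $\Theta x$ have the ratio
$1+O(\rho B)=1+O(1/L)$.
\end{proof}

\section{Long-time dynamics}

We now need a rate in the ergodic theorem for the elastic billiard. We write
$\nu(g)=\int g\,d\nu$.

\begin{assumption}\label{ass_rate}
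There are $C$ and $0<\beta\le1$ such that, for all Lipschitz $g$ and all $L$,
\[
 \int\Big|\frac1L\sum_{k<L}g\circ\F^k-\nu(g)\Big|\,d\nu
 \le C\,\|g\|_{\Lip}\,L^{-\beta}.
\]
\end{assumption}

For connected planar dispersing tables, correlations of H\"older functions
under $\F$ decay exponentially in two cases. The first is that of disjoint
smooth scatterers on a torus, with any horizon \cite{Y,C99}. The second is
that of finite horizon with corner points but no cusps \cite{C99,DT}. In both
cases the left side is $O(L^{-1/2})$ for each $g$, and the uniform boundedness
principle gives Assumption~\ref{ass_rate}. This covers the tables of
Theorem~\ref{thm_main3}, and in particular two disks of any diameter
$\sigma<1/\sqrt2$ other than $\frac12$.

\begin{theorem}[Long-time cooling]\label{thm_long}
Let $Q$ be a hard-ball table or a planar dispersing table satisfying
Assumption~\ref{ass_rate}, and let $\eta$ be as in \eqref{eq_power}. Put
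\[
 \kappa=\frac{(1+p)\,I_{p+2}}{\bar\tau},\qquad
 \bar c_\epsilon(t)=\big(c_0^{-1-p}+\kappa\epsilon t\big)^{-\frac1{1+p}} .
\]
There is $b>0$ such that the following holds for all small $\epsilon$. For all
$\hx_0\in\M\times(\frac12,1]$ outside a set of $\nu\times dc$-measure at most
$\epsilon^b$, the trajectory exists and satisfies
\[
 \Big|\frac{c(t)}{\bar c_\epsilon(t)}-1\Big|
 \le\big(\epsilon\,\bar c_\epsilon(t)^p\big)^b
\]
for all $t\ge0$ if $p>0$, and for $0\le t\le\exp(\epsilon^{-b})$ if $p=0$.
\end{theorem}
\begin{proof}
We stop an orbit when its time averages first deviate too much. Up to that
moment the measure $\mu_p$ is almost preserved, and this in turn makes
stopping unlikely.

\emph{The stopping rule.} For $j\ge0$ let
\[
 S_j=\M\times(2^{-j-1},2^{-j}],\qquad \epsilon_j=\epsilon\,2^{-jp},\qquad
 L_j=\lfloor\epsilon_j^{-a}\rfloor,\qquad a=\min(1/A',1/4).
\]
Let $f$ range over the three functions of Lemma~\ref{lem_lip}, and let $f_j$
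be the approximation for $B=L_j^{\beta/2}$. For $\hx_0\in S_j$ define
\[
 \Delta(\hx_0)=\sum_f\Big(|f-f_j|(x_0)
 +\Big|\frac1{L_j}\sum_{k<L_j}f_j(x_k)-\nu(f)\Big|\Big).
\]
By Lemma~\ref{lem_shadow}, the estimate of Assumption~\ref{ass_rate} with
$L=L_j$ also holds, with a larger constant, for inelastic orbits of any fixed
initial speed $c\le2^{-j}$. Indeed, on $\Theta G$ we change variables, and the
complement has measure $O(1/L_j)$. So there is $0<\theta\le\frac12$ such that,
for small $\epsilon$,
\begin{equation}\label{eq_Delta}
 \int\Delta(x,c)\,d\nu(x)\le C\big(L_j^{-\alpha\beta/2}+L_j^{-\beta/2}\big)
 \le\epsilon_j^{2\theta}\qquad(2^{-j-1}<c\le2^{-j}).
\end{equation}

Let $j_*=\infty$ if $p>0$, and $j_*=\lfloor\epsilon^{-\theta/2}\rfloor$ if
$p=0$. In both cases
\begin{equation}\label{eq_sum}
 \sum_{j\le j_*}\epsilon_j^\theta=O(\epsilon^{\theta/2}).
\end{equation}
An orbit starting in $S_0$ is said to fail at step $n$ if $\hx_n\in S_j$ for
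some $j\le j_*$ and
\[
 \sum_{k\le n,\ \hx_k\in S_j}\Delta(\hx_k)>\epsilon_j^{\theta-1}.
\]
Let $n_*\le\infty$ be the first step at which the orbit fails or leaves
$\bigcup_{j\le j_*}S_j$.

\emph{Estimates before stopping.} Consider a finite string of consecutive
indices $k<n_*$ with $\hx_k\in S_j$. If we replace each $f_j(x_k)$ by
$L_j^{-1}\sum_{i<L_j}f_j(x_{k+i})$, the sum over the string changes by at most
$2L_j\sup|f_j|\le2L_j^2\le2\epsilon_j^{\theta-1}$. Hence
$|\sum(f(x_k)-\nu(f))|\le3\epsilon_j^{\theta-1}$ on every such string. Since
$c_k$ is monotone, summation by parts gives
\begin{equation}\label{eq_string}
 \Big|\sum c_k^s\,\big(f(x_k)-\nu(f)\big)\Big|
 \le C\,2^{-js}\epsilon_j^{\theta-1}\qquad\text{for }s=p\text{ and }s=-1 .
\end{equation}
By \eqref{eq_speed}, \eqref{eq_power} and Lemma~\ref{lem_jac}, for
$\hx_k\in S_j$,
\begin{align}
 \log(c_k/c_{k+1})&=\epsilon c_k^p\cos^{p+2}\tphi_k+O(\epsilon_j^2),
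 \label{eq_logc}\\
 \log J_p(\hx_k)&=\epsilon c_k^p\big[(D+1+p)\cos^{p+2}\tphi_k
 -(2+p)\cos^p\tphi_k\big]+O(\epsilon_j^2).\label{eq_logJ}
\end{align}
Sum \eqref{eq_logc} over a string of $n$ terms. The left side is at most $1$,
so
\[
 1\ge n\,(2^{-p}I_{p+2}\,\epsilon_j-C\epsilon_j^2)-C\epsilon_j^\theta .
\]
Therefore
\begin{equation}\label{eq_stay}
 \#\{k<n_*:\ \hx_k\in S_j\}\le C/\epsilon_j .
\end{equation}
The bracket in \eqref{eq_logJ} has mean zero by \eqref{eq_moments}. By
\eqref{eq_string} and \eqref{eq_stay}, the sum of $\log J_p$ over a string is
thus $O(\epsilon_j^\theta)$. By \eqref{eq_sum}, the Jacobian of $\hF^n$ with
respect to $\mu_p$ is at least $\frac12$ on
\[
 U_n=\{\hx_0\in S_0:\ n\le n_*\}.
\]

\emph{Failure is unlikely.} Suppose that $\hF^n\hx=\hF^{n'}\hx'$ with
$\hx\in U_n$, $\hx'\in U_{n'}$ and $n<n'$. By injectivity
$\hF^{n'-n}\hx'=\hx\in S_0$. So the orbit of $\hx'$ spends its first $n'-n$
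steps in $S_0$, and $n'-n\le C/\epsilon$ by \eqref{eq_stay}. Thus no point
lies in more than $C/\epsilon+1$ of the sets $\hF^nU_n$. Using
\eqref{eq_Delta} and $\mu_p(S_j)\le C\epsilon/\epsilon_j$ we get
\begin{align*}
 \int_{S_0}\ \sum_{n\le n_*,\ \hx_n\in S_j}\Delta(\hx_n)\,d\mu_p
 &\le2\sum_n\int_{S_j\cap\hF^nU_n}\Delta\,d\mu_p\\
 &\le\frac C\epsilon\int_{S_j}\Delta\,d\mu_p\le C\epsilon_j^{2\theta-1}.
\end{align*}
By Markov's inequality, the orbits that first fail in $S_j$ have measure
$O(\epsilon_j^\theta)$. By \eqref{eq_sum}, all failing orbits together have
measure $O(\epsilon^{\theta/2})$.

\emph{The cooling law.} Take an orbit that does not fail. By \eqref{eq_logc},
for $\hx_k\in S_j$,
\begin{multline*}
 c_{k+1}^{-1-p}-c_k^{-1-p}-\kappa\epsilon\,(t_{k+1}-t_k)\\
 =\frac{(1+p)\,\epsilon}{c_k}\Big[\cos^{p+2}\tphi_k
 -\frac{I_{p+2}}{\bar\tau}\,\tau(x_k)+O(\epsilon_j)\Big].
\end{multline*}
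By \eqref{eq_string} and \eqref{eq_stay}, the sum over a string in $S_j$ is
$O(2^{j(1+p)}\epsilon_j^\theta)$. These bounds grow geometrically in $j$.
Hence for all finite $n\le n_*$
\begin{equation}\label{eq_final}
 \bar c_\epsilon(t_n)^{-1-p}
 =c_n^{-1-p}\,\big[1+O\big((\epsilon c_n^p)^\theta\big)\big].
\end{equation}
The function $\bar c_\epsilon$ is monotone and
$c_{n+1}/c_n=1+O(\epsilon c_n^p)$. So for all $t<t_{n_*}$
\[
 c(t)/\bar c_\epsilon(t)
 =1+O\big((\epsilon\,\bar c_\epsilon(t)^p)^\theta\big).
\]
If $p>0$, then $n_*=\infty$ and $c_n\to0$ by \eqref{eq_stay}. So
$t_n\to\infty$ by \eqref{eq_final}. If $p=0$, then $n_*<\infty$ and
$c_{n_*}\le2^{-j_*-1}$. So \eqref{eq_final} gives
$\kappa\epsilon\,t_{n_*}\ge2^{j_*}-2$. The theorem follows with $b=\theta/4$.
\end{proof}

This also proves Theorem~\ref{thm_main3}.

\section{Conclusion}

For a constant $\eta=\epsilon$ we have $H=I_2=2/(D+1)$. In terms of the
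limiting temperature $\bar{\mathsf T}=\bar c^{\,2}/D$,
Theorem~\ref{thm_main} then reads
\[
 \frac1{\sqrt{\bar{\mathsf T}(t)}}=\frac1{\sqrt{\bar{\mathsf T}(0)}}
 +\frac{2\sqrt D}{(D+1)\,\bar\tau}\;t ,
\]
which is Haff's law for $N$ balls. The density enters only through
$|\partial Q|/|Q|$. As $\sigma\to0$ this ratio is asymptotic to
$\sqrt2\binom N2|\Sph^{d-1}|\sigma^{d-1}$. If afterwards $N\to\infty$, the
slope is asymptotic to $|\Sph^{d-1}|N\sigma^{d-1}/(d\sqrt\pi)$, which is the
value given by kinetic theory for nearly elastic particles \cite{BP}.

For $p>0$ and a fixed small $\epsilon$, the orbits of Theorem~\ref{thm_long}
satisfy
\[
 T(t)\sim\frac1D\,(\kappa\epsilon t)^{-\frac2{1+p}}
 \qquad\text{as }t\to\infty .
\]
By scaling, the smallness of $\epsilon$ may be replaced by a low initial
temperature.

The statement one would most like to have is this sharp long-time law for all
$N$ and $d$. Beyond two disks we have only reduced it to
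Assumption~\ref{ass_rate}, which concerns the elastic system alone. Without
that assumption, Theorem~\ref{thm_avg} gives the sharp law on the time scale
$1/\epsilon$, and Corollary~\ref{cor_order} gives bounds for all times. We do
not claim that the exponent $b$ or the threshold $\eta_*$ is optimal, and our
estimates are not uniform in $N$.

\end{document}
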